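# The optimal number of twists in the converse theorem for finite split $\mathrm{SO}_{2l}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine and Liu proved that a generic cuspidal representation of split $\mathrm{SO}_{2l}(\mathbb F_q)$, $q$ odd, is determined up to the outer automorphism by its central character and its gamma factors twisted by $\mathrm{GL}_n$ for $n\le l$. We show that twists with $n\le\log_q l+O(1+\sqrt{\log_q l})$ suffice, without the central character. We also show that the leading term $\log_q l$ is optimal for every fixed odd $q$.

## 1. Introduction

Let $q=p^f$ be odd, let $l\ge2$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. For split $\mathrm{SO}_{2l}(\mathbb F_q)$, "generic" means $\psi$-generic in the sense of [HL]. Cuspidal and generic representations are understood to be irreducible. We write $\omega_\pi$ for the central character of $\pi$ and $\pi^c$ for its outer conjugate. The gamma factor $\gamma(\pi\times\tau,\psi)$ is that of [HL, Proposition 3.3].

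Let $r(l,q)$ be the least $r$ with the following property. If $\pi,\pi'$ are generic cuspidal representations of $\mathrm{SO}_{2l}(\mathbb F_q)$ with the same central character, and $\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)$ for all generic $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le r$, then $\pi'\cong\pi$ or $\pi'\cong\pi^c$.

### Previous results

The main theorem of Hazeltine and Liu [HL] is that $r(l,q)\le l$. To my knowledge this is the best bound in the literature. The corresponding theorems of Nien [Ni] for $\mathrm{GL}_N$, and of Liu and Zhang [LZ] for other classical groups, are also linear in the rank. Over $p$-adic fields with $p$ large, Adrian and Stevens [AS] show that the bound $l$ is optimal for generic representations of $\mathrm{SO}_{2l}$, and they obtain an improvement for supercuspidal ones.

For $\mathrm{GL}_N(\mathbb F_q)$, twists by $\mathrm{GL}_1$ suffice if $q$ is prime and $N\le5$ (Nien and Zhang [NZ]). They also suffice if $N<\frac{q-1}{2\sqrt q}+1$ (Yun, in the appendix to [NZ]). Further special cases appear in [ADKT].

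### New results

**Theorem A.** *Let $\pi,\pi'$ be generic cuspidal representations of $\mathrm{SO}_{2l}(\mathbb F_q)$, with no assumption on their central characters. Let $1\le r<l$. Suppose that $\gamma(\pi\times\tau,\psi)/\gamma(\pi'\times\tau,\psi)$ is a root of unity for every cuspidal $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le r$. Then $\pi'\cong\pi$ or $\pi'\cong\pi^c$, provided that one of the following holds:*

* *(a) $r\ge\lceil\mu\rceil+3\lceil\sqrt\mu\,\rceil+1$, where $\mu=\log_q(2l)$;*
* *(b) $q^r\ge64l^2$;*
* *(c) $q$ is prime and $q>16l+1$, in which case one can take $r=1$.*

**Theorem B.** *For each odd $q$ there is a constant $C_q$ such that, for all sufficiently large $l$,*
$$r(l,q)\ge\log_q l-C_q\sqrt{\log l}\,\log\log l .$$

**Corollary.** *For fixed odd $q$ and $l\to\infty$,*
$$r(l,q)=\log_q l+O_q\big(\sqrt{\log l}\,\log\log l\big).$$

For example, part (b) replaces the bound $1000$ by $17$ for $\mathrm{SO}_{2000}(\mathbb F_3)$. It lowers the bound of [HL] whenever $l\ge9$ or $q>256$, hence for all but finitely many pairs $(l,q)$. The ambiguity between $\pi$ and $\pi^c$ cannot be removed, since they have the same gamma factors [HL].

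### Method

Section 3 expresses $\gamma(\pi\times\tau,\psi)$ in terms of Gauss sums by lifting to depth zero representations of $p$-adic groups. This technique was used for $\mathrm{GL}_N$ in [NZ, YZ], and for $\mathrm{GL}_1$ twists in the doubling method in [GZ].

Section 4 recovers the parameter of $\pi$ from the valuations of these Gauss sums. The use of Stickelberger's theorem in converse problems goes back to [NZ]. We combine it with Fourier analysis in the twisting character, Newton's identities, and a finite difference argument across several ranks. As a by-product, over prime fields we replace Yun's quadratic condition by a linear one (Remark 4.3).

Section 5 proves Theorem B using the Hasse–Davenport product relation and a counting argument.

## 2. Gauss sums and parameters

### 2.1. Gauss sums

Let $X\subset\mathbb Q/\mathbb Z$ be the group of elements of order prime to $p$. An *orbit* is an orbit of multiplication by $q$ on $X$. A *multiset* always means a finite $q$-stable multiset in $X$, that is, a union of orbits with multiplicities. We write $A+B$ for the multiset of all $|A||B|$ sums. Let $\{y\}$ denote the fractional part of $y$, and put $\mathbf e(y)=\exp(2\pi iy)$.

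Fix a valuation $v$ of $\overline{\mathbb Q}$ with $v(p)=1$, and let $\omega$ be the corresponding Teichmüller character of $\overline{\mathbb F}_q^\times$. If $(q^d-1)a=0$, let $\theta_{a,d}$ be the character $\omega^{-(q^d-1)\{a\}}$ of $\mathbb F_{q^d}^\times$. These characters are compatible with norms. For the orbit $O$ of $a$, of size $d$, put
$$G(O)=-\sum_{y\in\mathbb F_{q^d}^\times}\theta_{a,d}(y)\,\psi(\operatorname{Tr}y).$$
Extend $G$ multiplicatively to multisets. Stickelberger's theorem [Was, §6.2] says that
$$v(G(C))=\sum_{a\in C}\sum_{j=0}^{f-1}\{p^ja\}.\tag{1}$$

Each $u\in\operatorname{Aut}(X)$ defines an automorphism $\sigma_u$ of the field generated by $\mathbf e(X)$ and $\mathbf e(1/p)$. It sends $\mathbf e(a)$ to $\mathbf e(ua)$ and fixes $\mathbf e(1/p)$. We have
$$\sigma_u(G(C))=G(uC).\tag{2}$$

### 2.2. Parameters of finite representations

Green's parametrization identifies cuspidal representations $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with orbits $B(\tau)$ of size $n$. For generic $\tau$, let $B(\tau)$ be the union of the orbits in its cuspidal support.

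The definition of Lusztig series involves an identification of $\overline{\mathbb F}_q^\times$ with $\varinjlim_d\operatorname{Hom}(\mathbb F_{q^d}^\times,\mathbb C^\times)=X$, which we fix. Suppose that $\pi$ lies in the rational series of a semisimple element $\mathsf s$ of the dual group, which is again split $\mathrm{SO}_{2l}(\mathbb F_q)$. Let $A(\pi)$ be the multiset of the $2l$ eigenvalues of $\mathsf s$, viewed in $X$. Then $A(\pi)=-A(\pi)$, and its elements sum to $0$.

**Lemma 2.1.**

1. *Generic cuspidal representations $\pi,\pi'$ satisfy $A(\pi)=A(\pi')$ if and only if $\pi'\cong\pi$ or $\pi'\cong\pi^c$.*
2. *Let $A\subset X\setminus\{0,\frac12\}$ have $2l$ elements and be a union of an even number of distinct orbits $O$, each with $O=-O$. Then $A=A(\pi)$ for some generic cuspidal $\pi$.*

*Proof.* We use three standard facts (see [DM, Chapter 14]). Each rational series contains exactly one $\psi$-generic representation. Harish-Chandra induction preserves rational series. Induction of a representation that is generic for the corresponding character of a Levi subgroup has a $\psi$-generic constituent.

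It follows that the generic member of the series of $\mathsf s$ is cuspidal exactly when $\mathsf s$ lies in no Levi subgroup of a proper rational parabolic subgroup. Equivalently, $\mathsf s$ stabilizes no nonzero totally isotropic subspace of $\mathbb F_q^{2l}$.

For such an $\mathsf s$, every irreducible factor of its characteristic polynomial is self-dual. Its $\pm1$-eigenspaces are anisotropic of even dimension, so each is zero or the anisotropic plane. A semisimple class in $\mathrm O_{2l}(\mathbb F_q)$ is determined by the characteristic polynomial and the isometry types of these two eigenspaces [Wal]. Hence $A(\pi)$ determines $\mathsf s$ up to $\mathrm O_{2l}(\mathbb F_q)$-conjugacy. The representation $\pi^c$ is generic [HL, §4.1] and lies in the series of the outer conjugate of $\mathsf s$. This proves (1).

In (2), each orbit has even size $2j$ and corresponds to an element $y$ of degree $2j$ over $\mathbb F_q$ with $y^{q^j+1}=1$. Multiplication by $y$ on $\mathbb F_{q^{2j}}$ is irreducible, has determinant $1$, and preserves the non-split quadratic form $z\mapsto\operatorname{Tr}_{\mathbb F_{q^j}/\mathbb F_q}(z^{q^j+1})$. An orthogonal sum of an even number of such forms is split. The resulting element $\mathsf s$ has pairwise non-isomorphic, nondegenerate irreducible summands. It therefore stabilizes no nonzero totally isotropic subspace. ∎

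### 2.3. Gauss sums as limits of local gamma factors

Let $F/\mathbb Q_p$ be unramified with residue field $\mathbb F_q$, ring of integers $\mathfrak o$ and maximal ideal $\mathfrak p$. Let $F_d$ be its unramified extension of degree $d$. Choose an additive character $\psi_F$ whose restriction to $\mathfrak o$ is the inflation of $\psi$.

A semisimple tame representation $\varphi$ of the Weil group $W_F$ determines a multiset $C(\varphi)$ by restriction to inertia. We normalize this as follows. If $\chi$ is a character of $F_d^\times$ that inflates $\theta_{a,d}$ on the units, then $C(\operatorname{Ind}_{F_d/F}\chi)$ consists of $a,qa,\dots,q^{d-1}a$. We have $C(\varphi\otimes\varphi')=C(\varphi)+C(\varphi')$.

Local gamma factors, taken with self-dual measures, satisfy
$$\gamma(s,\operatorname{Ind}_{E/F}\varphi,\psi')=\lambda_{E/F}^{\dim\varphi}\,\gamma(s,\varphi,\psi'\circ\operatorname{Tr}),$$
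where $\lambda_{E/F}$ depends only on $E/F$ and $\psi'$ [Ta]. For an unramified extension of degree $d$ of any $p$-adic field, with $\psi'$ of conductor the maximal ideal, this constant is $(-1)^{d-1}$. All limits below are taken as real $s\to+\infty$.

**Lemma 2.2.** *For semisimple tame $\varphi$,*
$$\lim\gamma(s,\varphi,\psi_F^{-1})^{-1}=(-q^{-1/2})^{\dim\varphi}\,G(C(\varphi)).$$

*Proof.* Let $E$ be a $p$-adic field with residue field $k_E$. Let $\chi$ be a tame character of $E^\times$, and let $\psi'$ have conductor $\mathfrak p_E$. Apply Tate's functional equation to the function $|k_E|^{-1/2}\psi'(-y)1_{\mathfrak o_E}(y)$, whose Fourier transform is $1_{1+\mathfrak p_E}$. Only units contribute to the limit of its zeta integral, so
$$\lim\gamma(s,\chi,\psi')^{-1}=|k_E|^{-1/2}\sum_{y\in k_E^\times}\chi(y)\psi'(-y).\tag{3}$$
This includes the case of unramified $\chi$. Every irreducible tame $\varphi$ has the form $\operatorname{Ind}_{F_d/F}\chi$ with $C(\varphi)$ a single orbit of size $d$. The lemma follows from (3), inductivity, and multiplicativity in direct sums. ∎

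The next lemma is a version of the Hasse–Davenport product relation. We include a proof because the $\ell$-th roots of unity need not lie in $\mathbb F_q$.

**Lemma 2.3.** *Let $\ell\ne p$ be an odd prime, and put $Z_\ell=\frac1\ell\mathbb Z/\mathbb Z$. Let $B$ be the orbit of $x$, of size $m$. Then*
$$G(Z_\ell+B)=G(Z_\ell)^m\,g_\ell(B),\qquad g_\ell(B)=-\sum_{y\in\mathbb F_{q^m}^\times}\theta_{x,m}(y)^\ell\,\psi(\ell\operatorname{Tr}y).$$
*Moreover $G(Z_\ell)=\epsilon_\ell\,q^{(\ell-1)/2}$ with $\epsilon_\ell^4=1$.*

*Proof.* Put $E=F(p^{1/\ell})$, so that $C(\operatorname{Ind}_{E/F}1)=Z_\ell$. If $\chi$ lifts $\theta_{x,m}$, then
$$(\operatorname{Ind}_{E/F}1)\otimes\operatorname{Ind}_{F_m/F}\chi\cong\operatorname{Ind}_{E/F}\operatorname{Ind}_{EF_m/E}(\chi\circ N_{EF_m/F_m}).$$
On residue fields, the norm and trace of $EF_m/F_m$ are $y\mapsto y^\ell$ and $y\mapsto\ell y$. Lemma 2.2, inductivity and (3) give
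$$(-q^{-1/2})^{\ell m}G(Z_\ell+B)=\lambda_{E/F}^{-m}(-q^{-1/2})^m g_\ell(B).$$
Dividing by the $m$-th power of the same identity for $B=\{0\}$ gives the first assertion. The second follows from $G(Z_\ell)^2=G(Z_\ell)G(-Z_\ell)=\pm q^{\ell-1}$. ∎

## 3. A formula for the gamma factor

**Theorem 3.1.** *Let $n<l$, and let $\tau$ be a generic representation of $\mathrm{GL}_n(\mathbb F_q)$. There is a constant $\kappa(\tau)\ne0$, depending only on $l,\psi,\tau$, such that for every generic cuspidal $\pi$ of $\mathrm{SO}_{2l}(\mathbb F_q)$,*
$$\gamma(\pi\times\tau,\psi)=\frac{\omega_\pi(-1)^n\,\kappa(\tau)}{G(A(\pi)+B(\tau))}.$$

### 3.1. The definition

We recall the construction in [HL, §§2–3]. The group $H=\mathrm{SO}_{2n+1}$ is embedded in $\mathrm{SO}_{2l}$ over $\mathbb Z[\frac12]$. Let $U_H$ and $U$ be the upper unipotent subgroups of these two groups. The Siegel parabolic subgroup of $H$ has unipotent radical $V$ and Levi elements $\iota(a)=\operatorname{diag}(a,1,a^*)$.

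The permutation matrix $w=w^{l,n}$ satisfies $w\iota(a)w^{-1}=\operatorname{diag}(a,I_{2l-2n},a^*)$. The group $R$ consists of the matrices $\operatorname{diag}(b,I_2,b^*)$ with $b=\begin{pmatrix}I_n&0\\x&I_{l-n-1}\end{pmatrix}$.

Fix a $\psi^{-1}$-Whittaker functional $\Lambda$ on $\tau$. For $\xi$ in the representation of $H(\mathbb F_q)$ parabolically induced from $\tau$, write $\xi(h,a)=\Lambda(\tau(a)\xi(h))$. For a Whittaker function $W$ of $\pi$, put
$$\Psi(W,\xi)=\sum_{h\in U_H\backslash H}\ \sum_{z\in R}W(zwhw^{-1})\,\xi(h,I_n),\qquad M\xi(h,a)=\sum_{u\in V}\xi(w_nuh,d_na^*).$$
Here $w_n$ is block antidiagonal with blocks $I_n,(-1)^n,I_n$, and $d_n=\operatorname{diag}(-1,1,\dots,(-1)^n)$. The gamma factor is defined by
$$\Psi(W,M\xi)=\gamma(\pi\times\tau,\psi)\,\Psi(W,\xi).$$

The pairing $\Psi$ is nonzero for every generic $\tau$ [HL, Propositions 5.1 and 6.1]. The standard intertwining operator $M$ is an isomorphism onto the representation induced from $\tau^*$ [HoL]. Hence $\gamma(\pi\times\tau,\psi)\ne0$.

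Over $F$, take generic representations $\Pi$ of $\mathrm{SO}_{2l}(F)$ and $\rho$ of $\mathrm{GL}_n(F)$. Take sections $\xi_s$ of the normalized induction of $\rho|\det|^{s-1/2}$, and replace the sums by integrals. This defines $\Psi_F$, $M_F$, and a meromorphic function $\Gamma(s)$ with
$$\Psi_F(W,M_F\xi_s)=\Gamma(s)\,\Psi_F(W,\xi_s).$$

### 3.2. Cited results

Let $\pi$ be generic cuspidal. Put $K=\mathrm{SO}_{2l}(\mathfrak o)$ and $\Pi=\text{c-Ind}_K^{\mathrm{SO}_{2l}(F)}\pi$. This is an irreducible supercuspidal representation of depth zero (see [LS, §3]).

A Whittaker function $W$ of $\pi$ lifts to a function $W_F$ supported on $U(F)K$, given by $W_F(uk)=\psi_F(u)W(\bar k)$. By Frobenius reciprocity, $\Pi$ is generic and $W_F$ lies in its Whittaker model.

We use the following published results. Factors for $\Pi\times\rho$ are those of Shahidi.

**(R1)** (Kaplan [K1, K2].) We have $\Gamma(s)=\omega_\Pi(-1)^n\,c(s,\rho)\,\gamma(s,\Pi\times\rho,\psi_F^{-1})$, where $c(s,\rho)$ is independent of $\Pi$. It is an elementary factor divided by the symmetric square local coefficient of $\rho$.

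**(R2)** ([CKPSS, Proposition 7.2 and Theorem 7.3].) There are pairwise distinct self-dual supercuspidal representations $\Pi_i$ of $\mathrm{GL}_{n_i}(F)$, with $\sum n_i=2l$, with the following property. For every supercuspidal $\eta$, the $L$- and $\gamma$-factors of $\Pi\times\eta$ are the products of those of the $\Pi_i\times\eta$.

**(R3)** (Shahidi [Sh, Theorem 3.5 and §§7–8].) The factor $\gamma(s,\Pi\times\rho,\psi_F^{-1})$ is multiplicative in $\rho$. For self-dual supercuspidal $\eta$, let $s_\Pi(\eta)\ge0$ be the reducibility point of $\eta|\det|^s\rtimes\Pi$, or $0$ if there is none. Then $s_\Pi(\eta)\in\{0,\frac12,1\}$. It equals $1$ exactly when $L(s,\Pi\times\eta)$ has a pole at $s=0$.

**(R4)** (Lust and Stevens [LS, §8], in the case of the hyperspecial subgroup $K$.) Let $O=-O$ be an orbit. Let $\eta,\eta'$ be the two self-dual depth zero supercuspidal representations lifting the cuspidal representation with Green parameter $O$. Then $\lfloor s_\Pi(\eta)^2\rfloor+\lfloor s_\Pi(\eta')^2\rfloor$ is the multiplicity of $O$ in $A(\pi)$.

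**(R5)** The local Langlands correspondence for general linear groups preserves factors of pairs. A depth zero supercuspidal representation with Green parameter $O$ has a tame parameter $\varphi$ with $C(\varphi)=O$ (see [BH]).

By (R2) and (R3), $s_\Pi(\eta)=1$ exactly when $\eta$ is one of the $\Pi_i$. Every orbit in $A(\pi)$ satisfies $O=-O$, as noted in the proof of Lemma 2.1. So (R4) supplies depth zero representations $\Pi_i$ of total degree $2l$, and these must be all of them. By (R5), the sum $\varphi_\Pi$ of their parameters is tame, and
$$C(\varphi_\Pi)=A(\pi).\tag{4}$$

### 3.3. Proof of Theorem 3.1

**Step 1: lifting $\tau$.** Let $\tau_1,\dots,\tau_d$ be the cuspidal support of $\tau$, and choose unitary depth zero supercuspidal lifts $\rho_i$. Then $\rho=\rho_1\times\dots\times\rho_d$ is irreducible and generic, and its parameter satisfies $C(\varphi_\rho)=B(\tau)$.

Put $K^+=I_n+M_n(\mathfrak p)$. Then $\rho^{K^+}=\tau_1\times\dots\times\tau_d$, whose unique generic constituent is $\tau$. The Whittaker functional of $\rho$ is nonzero on $\rho^{K^+}$. For $d=1$ this follows from Frobenius reciprocity, as above. In general, let $P$ be the inducing parabolic subgroup, let $w_0$ represent its open Bruhat cell, and take a $K^+$-fixed function supported on $P(F)w_0K^+$. Its Jacquet integral is a positive multiple of the Whittaker functional of $\bigotimes\rho_i$ applied to its value at $w_0$, and so can be made nonzero. We may therefore normalize the Whittaker functional of $\rho$ to restrict to $\Lambda$ on $\tau$.

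Choose $W,\xi$ with $\Psi(W,\xi)\ne0$. Let $\xi_s$ be the section whose restriction to $H(\mathfrak o)$ is the inflation of $\xi$.

**Step 2: support of the integrals.** Write $h\in H(F)$, modulo $U_H(F)$, as $\iota(t)k$ with $t$ diagonal and $k\in H(\mathfrak o)$. Suppose that $zwhw^{-1}\in U(F)K$, where $z\in R(F)$ has coordinate $x$. Then
$$b=\begin{pmatrix}t&0\\xt&I_{l-n-1}\end{pmatrix}\in U_{\mathrm{GL}_{l-1}}(F)\,\mathrm{GL}_{l-1}(\mathfrak o).$$
Thus, for each $j$, the maximal minors formed from rows $j,\dots,l-1$ of $b$ are integral. Every entry of $xt$ is such a minor, so $xt$ is integral. Removing $xt$ by integral column operations shows that the entries of $t$ are units. Hence $h\in U_H(F)H(\mathfrak o)$ and $z\in R(\mathfrak o)$.

Consequently, for any section $\xi'$ fixed by the first congruence subgroup of $H(\mathfrak o)$,
$$\Psi_F(W_F,\xi')=C_1\sum_{k\in U_H(\mathbb F_q)\backslash H(\mathbb F_q)}\ \sum_{z\in R(\mathbb F_q)}W(zwkw^{-1})\,\xi'(k,I_n),\tag{5}$$
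where $C_1>0$ depends only on the measures. This applies to both $\xi_s$ and $M_F\xi_s$.

**Step 3: the intertwining operator.** For $h=\iota(a)uk$ with $u\in V(F)$ and $k\in H(\mathfrak o)$, put $\|h\|=|\det a|$. Then $\xi_s(h)=\|h\|^{s-s_0}\xi_{s_0}(h)$.

The number $\|h\|^{-1}$ is the largest absolute value of an $n\times n$ minor of the last $n$ rows of $h$. For $u\in V(F)$, the last $n$ rows of $w_nu$ are $(I_n\ *\ *)$, and they contain the coordinates of $u$. Hence $\|w_nuk\|\le1$ for $k\in H(\mathfrak o)$, with equality exactly when $u\in V(\mathfrak o)$.

The integral defining $M_F\xi_{s_0}$ converges absolutely for large $s_0$. By dominated convergence,
$$\lim M_F\xi_s(k,I_n)=C_2\,M\xi(\bar k,I_n)\qquad(k\in H(\mathfrak o)),$$
where $C_2=\operatorname{vol}V(\mathfrak p)$. Together with (5), this gives $\lim\Gamma(s)=C_2\,\gamma(\pi\times\tau,\psi)$.

**Step 4: conclusion.** By (R2), (R3), (R5), (4) and Lemma 2.2,
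$$\lim\gamma(s,\Pi\times\rho,\psi_F^{-1})=\lim\gamma(s,\varphi_\Pi\otimes\varphi_\rho,\psi_F^{-1})=\frac{q^{ln}}{G(A(\pi)+B(\tau))}.$$
This limit and $\lim\Gamma(s)$ are both finite and nonzero. By (R1), so is $\lim c(s,\rho)$. Take $\kappa(\tau)=C_2^{-1}q^{ln}\lim c(s,\rho)$. ∎

## 4. The upper bound

For multisets $A,A'$, consider the following condition.

**(H$_m$)** The ratio $G(A+B)/G(A'+B)$ is a root of unity for every orbit $B$ of size dividing $m$.

For $h\in\mathbb Z$, put
$$P(h)=\sum_{a\in A}\mathbf e(ha)-\sum_{a\in A'}\mathbf e(ha).$$

**Theorem 4.1.** *Let $L\ge2$ be an integer, and suppose that $|A|=|A'|\le2L$. Then $P(h)=0$ for $1\le h\le L$ in each of the following cases:*

* *(a) (H$_m$) holds for all $m\le\lceil\mu\rceil+3\lceil\sqrt\mu\,\rceil+1$, where $\mu=\log_q(2L)$;*
* *(b) (H$_m$) holds for one $m$ with $q^m\ge64L^2$;*
* *(c) $q=p>16L+1$ and (H$_1$) holds.*

Let $D(a)$ be the multiplicity of $a$ in $A$ minus its multiplicity in $A'$. Then
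$$\sum_a|D(a)|\le4L,\qquad|P(h)|\le4L,\qquad P(qh)=P(h).$$

### 4.1. An inequality for cyclic words

Fix $m$, and put $e=mf$ and $k=p^e-1$. A *word* of length $e$ is a sequence of integers $(d_j)_{j\in\mathbb Z/e}$, not all zero, with $|d_j|\le(p-1)/2$. For $j\ge0$, define
$$h_j=\sum_{i=0}^{e-1}d_{j+i}\,p^i,\qquad T_j=\frac{P(p^jh_j)}{h_j}.$$
Both depend only on $j$ modulo $e$. We have $0<|h_j|\le k/2$ and $p^jh_j\equiv h_0\pmod k$.

Every integer $h$ with $0<|h|\le k/2$ equals $h_0$ for a unique word. If the highest nonzero digit of $h$ is in position $i$, then
$$p^i/2<|h|<p^{i+1}/2.\tag{6}$$

Let $0\le j_0<\dots<j_N<e$ be the positions of the nonzero digits. Define the *gaps* by $g_\nu=j_\nu-j_{\nu-1}$ for $\nu\ge1$, and $g_0=e+j_0-j_N$. The highest nonzero digit of $h_{j_\nu}$ is in position $e-g_\nu$. Therefore
$$|T_{j_\nu}|\le8L\,p^{g_\nu-e}.\tag{7}$$

**Lemma 4.2.** *If (H$_m$) holds, then every word of length $e=mf$ satisfies*
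$$\Big|\sum_{j=0}^{e-1}T_j\Big|\le\frac{16Le}{p^e-1}\tag{8}$$
*and*
$$\Big|\sum_{\nu=0}^{N}T_{j_\nu}\Big|\le\frac{24Le}{p^e}.\tag{9}$$

*Proof.* Let $x\in\frac1k\mathbb Z/\mathbb Z$. The list $x,qx,\dots,q^{m-1}x$ is a multiple of an orbit of size dividing $m$. So (H$_m$), formula (1), and the $q$-invariance of $D$ give
$$\sum_{j=0}^{e-1}\sum_aD(a)\{p^j(a+x)\}=0.\tag{10}$$

Let $\alpha$ be real and $0<|h|\le k/2$. Put $\alpha^\sharp=(\lfloor k\alpha\rfloor+\frac12)/k$. For a $k$-th root of unity $z\ne1$ we have $\sum_{j=0}^{k-1}jz^j=k/(z-1)$. This gives
$$\frac{-2\pi i}{k}\sum_{x\in\frac1k\mathbb Z/\mathbb Z}\{\alpha+x\}\,\mathbf e(-hx)=\frac{\pi\,\mathbf e(h\alpha^\sharp)}{k\sin(\pi h/k)}.\tag{11}$$

Put $y=\pi|h|/k\in(0,\pi/2]$. Since $|\alpha^\sharp-\alpha|\le1/(2k)$, the right side of (11) differs from $\mathbf e(h\alpha)/h$ by at most
$$\frac1{|h|}\Big|\frac{y\exp(iy)}{\sin y}-1\Big|=\frac{|y\cot y-1+iy|}{|h|}\le\frac{\sqrt{\pi^2+4}}{k}<\frac4k.$$
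Here we used $0\le1-y\cot y\le2y/\pi$, where the upper bound follows from convexity.

Multiply (10) by $(-2\pi i/k)\,\mathbf e(-h_0x)$ and sum over $x$. In the $j$-th term, substitute $x'=p^jx$, so that $h_0x=h_jx'$. Then apply (11) with $\alpha=p^ja$ and $h=h_j$. The main terms sum to $\sum_jT_j$, and the total error is at most $e\cdot4L\cdot4/k$. This proves (8).

If $d_j=0$, then $h_j=ph_{j+1}$, so $T_j=T_{j+1}/p$. Summing the resulting geometric progressions gives
$$(1-p^{-1})\sum_{j=0}^{e-1}T_j=\sum_{\nu=0}^N(1-p^{-g_\nu})\,T_{j_\nu}.$$
By (8), the left side has absolute value at most $16Le/p^e$. By (7), $\sum_\nu p^{-g_\nu}|T_{j_\nu}|\le8Le/p^e$. This proves (9). ∎

### 4.2. Proof of Theorem 4.1

Suppose the conclusion fails. Let $b\le L$ be the least positive integer with $P(b)\ne0$. Then $P(h)=0$ for $|h|<b$. Also $p\nmid b$, since $P(ph)$ is a Galois conjugate of $P(h)$.

Let $E_h$ and $E_h'$ be the elementary symmetric functions of the numbers $\mathbf e(a)$, for $a\in A$ and $a\in A'$ respectively. Newton's identities give $E_h=E_h'$ for $h<b$, and
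$$P(b)/b=(-1)^{b-1}(E_b-E_b').$$
Thus $P(b)/b$ is a nonzero algebraic integer, so one of its conjugates has absolute value at least $1$. By (2), replacing $(A,A')$ by $(uA,uA')$ preserves each condition (H$_m$). It also preserves $b$. We may therefore assume that $|P(b)|\ge b$.

In each case we use the word with $h_0=b$, at a suitable length. By the above and (6), it satisfies
$$j_0=0,\qquad|T_0|\ge1,\qquad p^{g_1+\dots+g_N}=p^{j_N}<2b\le2L.\tag{12}$$

**Case (c).** Take $e=1$. Then (8) gives $1\le16L/(p-1)$, a contradiction.

**Case (b).** Take $e=mf$, and put $Q=p^e\ge64L^2$. By (12), $\sum_{\nu\ge1}p^{g_\nu}\le2L$. So (7) and (9) give
$$1\le\frac{24Le+16L^2}{Q}\le\frac{3e}{\sqrt Q}+\frac14.$$
Here $Q>256$, and this implies $e/\sqrt Q<1/4$. For $e\le4$ this is immediate. For $e=5$ use $Q\ge5^5$, and for $e\ge6$ use $Q\ge3^e$. We obtain a contradiction.

**Case (a).** Put $\delta=\lceil\sqrt\mu\,\rceil$ and $r=\lceil\mu\rceil+3\delta+1$. Take $e=rf$. We will cancel the terms coming from long gaps by comparing several lengths. Let
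$$J=\{\nu\ge1:g_\nu>\delta f\}.$$
By (12), $\sum_{\nu\ge1}g_\nu<\mu f\le\delta^2f$. Hence $|J|\le\delta-1$.

For $S\subseteq J$, form a word of length $(r-|S|)f$ by deleting $f$ zeros from each gap with index in $S$. All other gaps, including $g_0$, are unchanged. Let $T_\nu^S$ be the term $T_{j_\nu}$ of this new word. By (9),
$$\Big|\sum_{\nu=0}^N\sum_{S\subseteq J}(-1)^{|S|}T_\nu^S\Big|\le24Lrf\sum_{S\subseteq J}q^{|S|-r}=24Lrf\,(q+1)^{|J|}q^{-r}.\tag{13}$$
There are three kinds of index $\nu$.

*The index $\nu=0$.* If $S\ne\varnothing$, the highest nonzero digit has moved to a lower position. By (6), the new value of $h_0$ has absolute value less than $b$, so $T_0^S=0$. The alternating sum is therefore $P(b)/b$.

*Indices $\nu\in J$.* The integer $h_{j_\nu}$ does not depend on $g_\nu$, because the zeros of that gap are its leading zeros. The position $j_\nu$ changes only by multiples of $f$, and $P(qh)=P(h)$. Thus $T_\nu^S$ does not depend on whether $\nu\in S$. The alternating sum is zero.

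*The remaining indices.* By (7), the alternating sum has absolute value at most $8Lp^{g_\nu}(q+1)^{|J|}q^{-r}$. Since $p^g/g$ is increasing for $g\ge1$,
$$\sum_{\nu\ge1,\ \nu\notin J}p^{g_\nu}\le\frac{q^\delta}{\delta f}\sum_{\nu\ge1}g_\nu\le\delta q^\delta.$$

Inserting these three evaluations in (13) yields
$$1\le8L\,(q+1)^{\delta-1}q^{-r}\,(3rf+\delta q^\delta).$$
Now use $2L=q^\mu$, $3f\le q$, $q+1\le4q/3$, and $\mu+3\delta+1\le r\le\delta^2+3\delta+1$. Since $q\ge3$, we get
$$1\le4\Big(\frac43\Big)^{\delta-1}\big(rq^{-2\delta-1}+\delta q^{-\delta-2}\big)\le(\delta^2+3\delta+1)\Big(\frac4{27}\Big)^\delta+\frac\delta3\Big(\frac49\Big)^\delta.$$
Both terms on the right decrease with the integer $\delta\ge1$, and their sum at $\delta=1$ is $24/27$. This is a contradiction. ∎

### 4.3. Proof of Theorem A

By Theorem 3.1 and Green's parametrization, $A(\pi)$ and $A(\pi')$ satisfy (H$_m$) for all $m\le r$. Apply Theorem 4.1 with $L=l$. By Newton's identities, the polynomials
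$$\prod_{a\in A(\pi)}(1-\mathbf e(a)z)\qquad\text{and}\qquad\prod_{a\in A(\pi')}(1-\mathbf e(a)z)$$
agree in degrees at most $l$. Both are palindromic of degree $2l$, since each multiset is symmetric and has sum $0$. Hence they are equal, and $A(\pi)=A(\pi')$. Lemma 2.1 finishes the proof. ∎

**Remark 4.3.** Apply Theorem 4.1(c) with $L=N\ge2$ to multisets of the form $a,pa,\dots,p^{N-1}a$, and use the Hasse–Davenport lifting relation. It follows that, if $p>16N+1$, a character of $\mathbb F_{p^N}^\times$ is determined up to Frobenius by its Gauss sums twisted by the characters of $\mathbb F_p^\times$. Yun's theorem [NZ], which also covers non-prime fields, requires $p$ larger than roughly $4N^2$.

## 5. The lower bound

We now prove Theorem B. Fix $q$; implied constants may depend on it. Let $r$ be large, and put
$$t=\lceil\sqrt r\,\rceil,\qquad K=r+t+\lceil4t\log r\rceil,\qquad Y=q^K,\qquad E=\binom{r+t}{t}.$$
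We will prove that
$$r(l,q)>r\qquad\text{for every }l\ge q^KK^t+3.\tag{14}$$
Since $\log_q(q^KK^t+3)=r+O(\sqrt r\log r)$, this implies Theorem B.

**Step 1: suitable primes.** Let $2^\alpha$ be the exact power of $2$ dividing $f$, and fix a quadratic nonresidue $n_0$ modulo $p$. Call a prime $\ell$ *good* if
$$\ell\equiv1\pmod{2^{\alpha+2}},\qquad\ell\equiv n_0\pmod p.$$
By quadratic reciprocity, $p$ is a nonresidue modulo a good $\ell$. Its order modulo $\ell$ is therefore divisible by $2^{\alpha+2}$. So $q$ has even order modulo $\ell$, and $-1$ is a power of $q$ modulo $\ell$. Every orbit $O$ in $Z_\ell\setminus\{0\}$ thus satisfies $O=-O$.

By the prime number theorem for arithmetic progressions, the interval $(Y,2Y]$ contains $\gg Y/K$ good primes.

**Step 2: many good primes in few residue classes.** For each $t$-element subset $I\subset\{0,\dots,K-1\}$, put $k_I=\sum_{i\in I}q^i$. These integers are distinct and less than $Y$. The class of $k_I$ modulo $q^m-1$ depends only on the multiplicities of the residues of the elements of $I$ modulo $m$. So for each $m\le r$, the integers $k_I$ occupy at most $\binom{m+t-1}{t}\le E$ classes modulo $q^m-1$.

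For good $\ell\in(Y,2Y]$, the difference $\ell-k_I$ lies in $[1,2Y]$. By averaging over the pairs $(\ell,I)$, there is an integer $z$ such that $z+k_I$ is a good prime in $(Y,2Y]$ for $\gg\binom Kt/K$ subsets $I$. At least a quarter of these primes share the same value of $\epsilon_\ell$ in Lemma 2.3. Let $\mathcal L$ be the set of those primes, and put $N=|\mathcal L|$.

For each $m\le r$, the set $\mathcal L$ occupies at most $E$ classes modulo $q^m-1$. For large $r$ we have $K\le2r$ and
$$\frac1E\binom Kt\ge\Big(\frac K{r+t}\Big)^t\ge\Big(1+\frac{4t\log r}{r+t}\Big)^t\ge r^3.$$
Hence
$$Er^2\ll N\le K^t.\tag{15}$$

**Step 3: a family of cuspidal representations.** Fix $l\ge YK^t+3$; in particular $l>r$. For $S\subseteq\mathcal L$, put
$$A_S=\bigcup_{\ell\in S}(Z_\ell\setminus\{0\}),\qquad l_S=l-\tfrac12|A_S|\ge3.$$
Let $O_j$ be the orbit of $1/(q^j+1)$. It has size $2j$ and satisfies $O_j=-O_j$. Its elements have even order at least $4$, so it is disjoint from $A_S$ and from $\{0,\frac12\}$.

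If $A_S$ has an odd number of orbits, put $C_S=O_{l_S}$. Otherwise put $C_S=O_1\cup O_{l_S-1}$. By Lemma 2.1(2), there is a generic cuspidal representation $\pi_S$ of $\mathrm{SO}_{2l}(\mathbb F_q)$ with
$$A(\pi_S)=A_S\cup C_S.$$
The elements of odd order in $A(\pi_S)$ determine $S$. So if $S\ne S'$, then $\pi_{S'}$ is isomorphic to neither $\pi_S$ nor $\pi_S^c$.

**Step 4: the pigeonhole principle.** Attach the following data to $S$:

* the size of $A_S$ and the parity of its number of orbits;
* the sign $\omega_{\pi_S}(-1)$;
* for each $m\le r$ and each residue class modulo $q^m-1$, the number of primes of $S$ in that class.

There are at most $4(2YN+1)(N+1)^{rE}$ possibilities. By (15), the logarithm of this number is
$$O(K+rEt\log K)=O(Er^{3/2}\log r)=o(N).$$
There are $2^N$ subsets of $\mathcal L$. So for $r$ large, independently of $l$, two distinct subsets $S,S'$ have the same data. In particular $C_S=C_{S'}$ and $|S|=|S'|$, and the representations $\pi_S,\pi_{S'}$ have the same central character.

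Let $B$ be an orbit of size $m\le r$, and let $\epsilon$ be the common value of $\epsilon_\ell$ on $\mathcal L$. Lemma 2.3 gives
$$G(A(\pi_S)+B)=G(C_S+B)\Big(\frac{\epsilon^m}{G(B)}\Big)^{|S|}q^{m|A_S|/2}\prod_{\ell\in S}g_\ell(B).$$
All good primes are congruent modulo $p$, so $g_\ell(B)$ depends only on $\ell$ modulo $q^m-1$. The right side is therefore the same for $S$ and $S'$.

By multiplicativity, $G(A(\pi_S)+B)=G(A(\pi_{S'})+B)$ for every multiset $B$ of size at most $r$. Theorem 3.1 now gives
$$\gamma(\pi_S\times\tau,\psi)=\gamma(\pi_{S'}\times\tau,\psi)$$
for every generic $\tau$ of $\mathrm{GL}_n(\mathbb F_q)$ with $n\le r$. This proves (14), and hence Theorem B. The Corollary follows from Theorems A(a) and B. ∎
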